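\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\ep}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Exact Dark X-Waves in Normally Dispersive Kerr Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the (2+1)D hyperbolic nonlinear Schr\"odinger equation (NLSE) has exact dark X-shaped travelling waves. Such waves were previously obtained as approximations, from solitons of the type II Kadomtsev-Petviashvili (KP-II) equation. We show that, up to the symmetries of KP-II, every O-type two-soliton solution is the small-amplitude limit of smooth NLSE solutions that keep their shape at all propagation distances, and whose four dark arms extend to infinity. The same holds for a class of webs with any number of lines. The proof treats the transverse coordinate as time, and rests on a bound for the momentum that radiation can transfer between two arms.
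\end{abstract}

\maketitle

Wave packets that neither diffract nor disperse are sought in many branches of optics, and X waves are the natural candidates when diffraction acts together with normal dispersion \cite{lu92,conti03,ditra03,lahini07}. In a Kerr medium with one transverse dimension, the governing model is the hyperbolic nonlinear Schr\"odinger equation (NLSE), reviewed in \cite{saut24}. It has no localized travelling waves \cite{ghid96}. Its known extended solutions include plane waves with a one-dimensional profile and hyperbolically radial standing waves \cite{kev11,corr19}, as well as numerically computed periodic patterns \cite{vuil18}. Exact nonlinear X waves have been found in the presence of a potential \cite{efre09}.

Baronio \emph{et al.} \cite{baroX} predicted dark X waves on a continuous wave background, by mapping solitons of the type II Kadomtsev-Petviashvili (KP-II) equation into the NLSE through the long-wave reduction of \cite{kuz88,baro16}. Their simulations support the prediction over tens of nonlinear lengths (see also \cite{wab18}). The mapping is only asymptotic, however, and leaves two questions open. First, does the NLSE have a strictly invariant wave near the predicted one? Second, does such a wave keep its arms far from the crossing, where small errors have unlimited room to accumulate? For the elliptic NLSE, the link between KP-I lumps and exact travelling waves has been proved \cite{bgs08,liu21}, but those proofs concern localized solutions of an elliptic equation. We know of no counterpart in the hyperbolic case.

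In this Letter, we answer both questions in the affirmative at small amplitude. We construct exact travelling waves for the whole O-type family of \cite{baroX}, for X waves with arms of unequal depth, and for webs with arbitrarily many lines. Their shape is controlled on the entire plane.

After rescaling, the NLSE for a self-focusing, normally dispersive medium reads
\begin{equation}\label{nls}
iu_z-\tfrac12u_{tt}+\tfrac12u_{yy}+|u|^2u=0,
\end{equation}
where $z$ is the propagation distance, $t$ the retarded time and $y$ the transverse coordinate. We take a unit background and set
\[
u=\exp(iz)\,\overline{U(x,y)},\qquad x=t-cz,\qquad c=\sqrt{1-\ep^2}.
\]
This wave solves Eq.~(\ref{nls}) for all $z$ if and only if
\begin{equation}\label{kg}
\Box U+2icU_x=2(1-|U|^2)U,\qquad \Box=\partial_y^2-\partial_x^2 .
\end{equation}
In the spirit of spatial dynamics \cite{kirch82}, we read Eq.~(\ref{kg}) as a wave equation with time $y$. An X wave is then a collision of two solitons that both survive forever. Write $U=r\exp(i\theta)$, $\rho=r^2$, $n=\rho-1$, and introduce
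\[
X=\ep x,\quad Y=\ep^2y,\quad n=\ep^2N,\quad \theta=\ep\Theta,\quad M=\Theta_Y .
\]
The formal limit $\ep\to0$ is the good Boussinesq system
\begin{equation}\label{bq}
N_Y=M_X,\qquad M_Y=\left(N+\tfrac32N^2-\tfrac14N_{XX}\right)_X ,
\end{equation}
which is KP-II for patterns at rest in a moving frame \cite{huang24,bonn24}. For slopes $V_1<\dots<V_J$ in $(-1,1)$ and $\kappa_k=(1-V_k^2)^{1/2}$, its $J$-soliton solution \cite{hirota73} is $N^0=\Theta^0_X$, $M^0=\Theta^0_Y$, where $\Theta^0=-(\ln F)_X$ and
\begin{gather*}
F=\sum_{I\subset\{1,\dots,J\}}\ \prod_{k,l\in I,\;k<l}A_{kl}\ \prod_{k\in I}\exp\left(2\kappa_k(X-V_kY)+\mathrm{const}_k\right),\\
A_{kl}=\frac{(V_k-V_l)^2-3(\kappa_k-\kappa_l)^2}{(V_k-V_l)^2-3(\kappa_k+\kappa_l)^2}.
\end{gather*}
If all $A_{kl}>0$, then as $Y\to\pm\infty$ this solution splits, in every Sobolev norm, into translates of the dark lines $N_k=-\kappa_k^2\sech^2(\kappa_kX)$, centred at $V_kY+O(1)$.

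We describe $U$ on each line $Y=\mathrm{const}$ by
\[
\bm w=(N,M,w_1,w_2),\qquad w_1=\frac{r_y}{\ep^3},\qquad w_2=\frac{\rho\theta_x-cn}{\ep^3r},
\]
with the norm of $H^1\times L^2\times L^2\times L^2$ in the variable $X$. This norm controls $\sup|N|$. Set $\bm w^0=(N^0,M^0,0,0)$ and $\bm w_k=(N_k,-V_kN_k,0,0)$.

\medskip
\noindent\textbf{Theorem.} \emph{Let $J\ge2$, and assume}
\begin{equation}\label{hyp}
\tfrac12<|V_k|<1,\qquad 0<A_{kl}<\infty,\qquad \textstyle\sum_k\kappa_k<1 .
\end{equation}
\emph{Let $U$ solve Eq.~(\ref{kg}) with the same value and $y$ derivative at $y=0$ as $\sqrt{1+\ep^2N^0}\exp(i\ep\Theta^0)$. For every $\delta>0$ there are $Y_0,\ep_0>0$ such that, for $0<\ep<\ep_0$, $U$ is smooth, bounded and zero-free on the whole plane, and}
\begin{equation}\label{core}
\|\bm w-\bm w^0\|\le\delta\qquad\text{for }|Y|\le Y_0 .
\end{equation}
\emph{For every $|Y|\ge Y_0$ there are positions $X_k(Y)$ such that}
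\begin{equation}\label{arms}
\Big\|\bm w-\sum_k\bm w_k(\cdot-X_k(Y))\Big\|\le\delta,\qquad |X_k(Y)-V_kY|\le\delta|Y| .
\end{equation}
\medskip

Thus the intensity $|u|^2=1+\ep^2N$ is exactly invariant in the moving frame, and has $2J$ infinite dark arms of depth $\ep^2(\kappa_k^2+O(\delta))$.

To see which patterns are covered, write $|V_k|=\cos\vartheta_k$ and, for a given pair, $\vartheta_\pm=(\vartheta_k\pm\vartheta_l)/2$. Then $A_{kl}=(1-3\tan^2\vartheta_-)/(1-3\tan^2\vartheta_+)$ for slopes of opposite sign, and $A_{kl}=(3\cot^2\vartheta_+-1)/(3\cot^2\vartheta_--1)$ for slopes of equal sign. Hence (\ref{hyp}) holds for any number of lines with $\sum_k\kappa_k\le1/2$.

It also holds for $J=2$, $V_1<0<V_2$, whenever $\vartheta_1+\vartheta_2<\pi/3$. These are the O-type solitons \cite{kod04} with KP-II parameters $\lambda_{1,2}=-\cos(\pi/3\mp\vartheta_1)$ and $\lambda_{3,4}=\cos(\pi/3\pm\vartheta_2)$. Every quadruple $\lambda_1<\dots<\lambda_4$ is an affine image of one of these: take a monic cubic with equal values at $\lambda_1,\lambda_2$ and at $\lambda_3,\lambda_4$, and send its critical points to $\pm1/2$. So all O-type solitons are covered, up to scaling and tilting. The symmetric waves of \cite{baroX}, with parameters $\epsilon_1>\epsilon_2>0$, correspond to
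\[
\ep^2=2(\epsilon_1^2+\epsilon_1\epsilon_2+\epsilon_2^2),\qquad V_2=-V_1=\sqrt{3/2}\,(\epsilon_1+\epsilon_2)/\ep .
\]

We now prove the theorem. The reflection $y\to-y$ preserves (\ref{hyp}), so we take $y\ge0$. We may also take $\delta$ small. The notation $f\lesssim g$ means $f\le Cg$, with $C$ independent of $\ep$, $\delta$ and $Y$.

By the standard local theory of semilinear wave equations, $U-U(\cdot,0)$ is a smooth function of $y$ with values in every Sobolev space, and can be continued as long as $U$ stays bounded. While $U\neq0$,
\begin{equation}\label{polar}
\Box r=r(\theta_y^2-\theta_x^2+2c\theta_x-2n),\qquad (\rho\theta_y)_y=(\rho\theta_x-cn)_x .
\end{equation}
The Lagrangian is $\frac12(r_y^2-r_x^2+\rho\theta_y^2-\rho\theta_x^2-n^2)+cn\theta_x$. Its energy and momentum laws are $e_y+j_x=0$ and $p_y+S_x=0$, with
\begin{align*}
e&=\tfrac12(r_x^2+r_y^2+\rho\theta_y^2)+\frac{(\rho\theta_x-cn)^2+n^2(\rho-c^2)}{2\rho},& j&=-r_xr_y-\theta_y(\rho\theta_x-cn),\\
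p&=-r_xr_y-\rho\theta_x\theta_y,& S&=e-n(n-c\theta_x).
\end{align*}
In scaled variables,
\begin{equation}\label{ehat}
\hat e=\frac{e}{\ep^6}=\frac12\left(\frac{N_X^2}{4\rho}+\rho M^2+\frac{N^2(1+N)}{\rho}+w_1^2+w_2^2\right).
\end{equation}
Fix $b>0$ with $2b<\min\{1/4,\,1-(\sum_k\kappa_k)^2\}$. As long as $1+N\ge b$, the conserved energy $E=\int\hat e\,dX$ bounds $\int|NN_X|\sqrt{1+N}\rho^{-1}dX$, hence $\sup|N|$, and hence $\|\bm w\|$. With $a=r-1$, we then have
\begin{equation}\label{point}
\begin{gathered}
|a|\lesssim\ep^2,\qquad |r_x|+|r_y|+|\theta_y|+|n-c\theta_x|+\ep|a|+\ep|\theta_x|\lesssim\sqrt e,\\
|j|\le e,\qquad |p|+|S|\lesssim e/\ep .
\end{gathered}
\end{equation}
Moreover, $\Theta_X=N+O(\ep)$ in $L^2$, and $\hat p=p/\ep^5=-NM+O(\ep\hat e)$.

We first treat the crossing region, by a compactness argument of the kind used for the elliptic NLSE in \cite{chiron10}. The function $-N^0=(\ln F)_{XX}$ is the variance of a probability distribution on $[0,2\sum_k\kappa_k]$. Therefore $N^0\ge-(\sum_k\kappa_k)^2$, and $1+N^0>2b$. Fix any $Y_0$, and consider the largest initial part of $[0,Y_0]$ on which $1+N\ge b$. Equations~(\ref{polar}) give
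\[
(\Theta_X)_Y=M_X,\qquad
(\rho M)_Y=\partial_X\left\{(1+N)\Theta_X+\frac{c}{2\ep^4}\left(\theta_x^2-\theta_y^2+\Box\ln r+\frac{r_y^2-r_x^2}{\rho}\right)\right\}.
\]
Here $\ep^{-4}(\ln r)_{yy}=(\ep w_1/r)_Y$, and $\ep^{-4}(\ln r)_{xx}=(N/2+O(\ep^2N^2))_{XX}$. The terms containing $\theta_y^2$, $r_y^2$ and $r_x^2$ are $O(\ep^2)$ in $L^1$. So, along a subsequence, $(N,M)$ converges weakly, uniformly in $Y$, and $N$ converges locally uniformly. The limit solves Eq.~(\ref{bq}) and is bounded in $H^1\times L^2$.

Such solutions are unique. Indeed, in Duhamel's formula for $N$, the term $N^2$ is acted on by a Fourier multiplier bounded by $\frac32k^2/(k^2+k^4/4)^{1/2}\le3$, and Gronwall's inequality applies in $L^2$. The limit is therefore $(N^0,M^0)$. Since (\ref{ehat}) is a sum of squares and $E$ tends to the conserved energy of the limit, weak convergence improves to $\|\bm w-\bm w^0\|\to0$, uniformly in $Y$. In particular, $1+N$ never reaches $b$. This proves (\ref{core}) for every fixed $Y_0$.

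Next we follow the arms. For large $Y_0$ and small $\ep$, (\ref{arms}) holds on $[Y_0/2,Y_0]$. Assume that it holds on $[Y_0/2,Y_1]$, with $Y_1\ge Y_0$. Then $N\ge-3/4$, so (\ref{point}) is available. We shall prove (\ref{arms}) on $[Y_0,Y_1]$ with $\delta/2$ in place of $\delta$, and the theorem follows by continuity. Below, $o(1)$ denotes a quantity that is arbitrarily small if $Y_0$ is large and then $\ep$ is small, for fixed $\delta$ and uniformly in $Y$ and $Y_1$.

A line of slope $V$ has momentum $-\int NM\,dX=\frac43V\kappa^3=-W'(V)$ and energy $W-VW'$, where
\[
W(V)=\tfrac4{15}(1-V^2)^{5/2}.
\]
This function is strictly convex for $1/2<|V|<1$, which is the stability condition of Bona and Sachs \cite{bona88}. With $P_k=-W'(V_k)$, the conserved quantities satisfy
\begin{equation}\label{EP}
E=\sum_k\big(W(V_k)+V_kP_k\big)+o(1),\qquad \int\hat p\,dX=\sum_kP_k+o(1).
\end{equation}
As in the stability theory of soliton trains \cite{mmt02,mmt06,bgs14}, we also need to control the momentum on one side of each gap. Let $g=\min_k(V_{k+1}-V_k)/8$ and $s_k=(V_k+V_{k+1})/2$. In the wedge $|X-s_kY|\le3gY$, (\ref{arms}) gives $|N|\lesssim\delta$.

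\medskip
\noindent\textbf{Lemma 1.} \emph{For each $Y\in[Y_0,Y_1]$ and $k<J$, there is a point $C_k$ with $|C_k-s_kY|\le3gY$ such that}
\[
N(C_k,Y)=o(1),\qquad \int_{C_k}^\infty\hat p\,dX\ge\sum_{l>k}P_l-o(1).
\]

Let us complete the proof of the theorem before proving this lemma. Put $C_0=-\infty$, $C_J=\infty$ and $I_k=(C_{k-1},C_k)$. Let $-\kappa_{k*}^2$ be the minimum of $N$ on $I_k$, redefine $X_k$ as a point where it is attained, and set $V_{k*}=\operatorname{sgn}(V_k)(1-\kappa_{k*}^2)^{1/2}$. By (\ref{arms}), $X_k$ has moved by $O(1)$ and $V_{k*}=V_k+O(\delta)$. So the $V_{k*}$ increase with $k$ and lie in the convexity range of $W$.

Completing squares in the manner of Bogomolny \cite{bog76}, with $\varsigma=\operatorname{sgn}(X-X_k)$, we obtain
\begin{gather*}
\int_{I_k}(\hat e-V_{k*}\hat p)\,dX=W(V_{k*})+R_k+o(1),\\
R_k=\frac12\int_{I_k}\left\{(M+V_{k*}N)^2+w_1^2+w_2^2+\Big(\tfrac12N_X+\varsigma N\sqrt{\kappa_{k*}^2+N}\Big)^2\right\}dX .
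\end{gather*}
We have used $\int_{-\kappa^2}^0(-N)\sqrt{\kappa^2+N}\,dN=\frac4{15}\kappa^5$ and the smallness of $N(C_k)$. Summation by parts, Lemma 1 and (\ref{EP}) give $\sum_kV_{k*}\int_{I_k}\hat p\,dX\ge\sum_kV_{k*}P_k-o(1)$. Hence
\[
\sum_k\Big\{W(V_{k*})-W(V_k)-W'(V_k)(V_{k*}-V_k)+R_k\Big\}\le o(1).
\]
By convexity, $V_{k*}=V_k+o(1)$ and $R_k=o(1)$.

Now take any sequence of such configurations along which the $o(1)$ terms vanish, translate by $X_k$, and pass to a weak limit. The translated intervals exhaust the real line. The limit satisfies $M=-V_kN$, $w_1=w_2=0$, $N(0)=-\kappa_k^2$ and $N_X=-2\operatorname{sgn}(X)N(\kappa_k^2+N)^{1/2}$. Its profile is therefore $N_k$, possibly with a flat bottom inserted. A flat bottom would add the energy $V_k^2\kappa_k^4$ per unit length, which (\ref{EP}) and lower semicontinuity exclude. The $J$ limits then account for all the energy, so the convergence is strong and
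\begin{equation}\label{close}
\Big\|\bm w-\sum_k\bm w_k(\cdot-X_k)\Big\|=o(1).
\end{equation}

To locate the arms, let $Y\le Y'\le\min(Y+1,Y_1)$ and $\mathcal T=N_k\big(X-X_k(Y)-V_k(Y'-Y)\big)$. By (\ref{close}) and $(\Theta_X)_Y=M_X$,
\[
\frac{d}{dY'}\int\Theta_X\mathcal T\,dX=-\int(M+V_k\Theta_X)\mathcal T_X\,dX=o(1).
\]
The overlap of $\mathcal T$ with $N_k(\cdot-X_k(Y'))$ thus stays within $o(1)$ of its maximum $\int N_k^2\,dX$. This forces $X_k(Y')-X_k(Y)=V_k(Y'-Y)+o(1)$. Summing over unit steps from $Y_0$ gives $X_k(Y)=V_kY+o(1)Y$. Together with (\ref{close}), this improves (\ref{arms}) as required.

It remains to prove Lemma 1. The obstacle is that Eq.~(\ref{kg}) has a branch of fast oscillations, which is absent from Eq.~(\ref{bq}) and can travel inside the wedge. Our estimate of the momentum flux due to these oscillations contains a negative quartic term, and for a cut along a fixed ray the resulting bound is not integrable in $y$. We therefore choose the cut by a maximization, which makes the positive part of the flux dominate.

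Fix a gap, and write $s=s_k$, so that $|s|<1$. For $\bar Y=\ep^2\bar y\in[Y_0,Y_1]$, define
\[
L=\bar Y^{3/4}/\ep,\qquad \tau=\bar Y^{1/2}/\ep,\qquad \Delta=\ep^4/\tau=\ep^5\bar Y^{-1/2},
\]
and the average
\[
[f]=\frac1\tau\iint f(x,y)\,\psi\Big(\frac{\bar y-y}{\tau}\Big)\,dx\,dy .
\]
Here $\psi\ge0$ is a fixed smooth function of unit integral, supported in $[1/3,2/3]$. All estimates take place in the strip $\bar y-\tau\le y\le\bar y$, where (\ref{point}) holds. Note that $[e]\lesssim\ep^5$.

For a constant $\sigma=\ep s/2+O(\ep^{3/2})$, let $\gamma=(1-\sigma^2)^{-1/2}$, and introduce the Lorentz frame $\tilde x=\gamma(x-\sigma y)$, $\tilde y=\gamma(y-\sigma x)$. Then $c\partial_x=\tilde c\partial_{\tilde x}+d\partial_{\tilde y}$, with $\tilde c=\gamma c$ and $d=-\gamma\sigma c$. Put
\[
\mu=1+d^2,\qquad q=\theta_{\tilde x},\qquad h=\theta_{\tilde y}+dn/\rho .
\]
The momentum density and flux in this frame are
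\[
\tilde p=-a_{\tilde x}a_{\tilde y}-\rho qh,\qquad
\tilde S=\tfrac12\left(a_{\tilde x}^2+a_{\tilde y}^2+\rho q^2+\rho h^2-n^2-d^2n^2/\rho\right).
\]
They are related to the original ones by $p-\sigma e=\tilde p+\sigma\tilde S$ and $S-\sigma j=\tilde S+\sigma\tilde p$. Set
\[
\tilde v=-\tilde cd/\mu,\qquad v=\frac{\sigma+\tilde v}{1+\sigma\tilde v}=\ep s+O(\ep^{3/2}),\qquad \Lambda=\tilde S-\tilde v\tilde p .
\]
It follows that
\begin{equation}\label{boost}
p-\sigma e=(1+\sigma\tilde v)\tilde p+\sigma\Lambda,\qquad S-\sigma j-v(p-\sigma e)=(1-\sigma v)\Lambda .
\end{equation}
The main part of the flux $\Lambda$ will be
\[
D=\Big(1+\frac{\tilde c^2+d^2}{2\mu}\Big)a_{\tilde x}^2+\frac{\ep^2q^2-4\tilde cd\,qh+h^2}{2\mu}.
\]
Since $4\tilde cd=-2\ep s+O(\ep^{3/2})$ and $|s|<1$, $D$ is comparable to $a_{\tilde x}^2+h^2+\ep^2q^2$. By (\ref{point}),
\begin{equation}\label{pt}
D\lesssim e,\qquad |\tilde p|\lesssim\sqrt{eD}+D/\ep .
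\end{equation}

\noindent\textbf{Lemma 2.} \emph{Let $\omega(x)$ be a real function with $|\omega|\lesssim1$ and $|\omega'|\lesssim1/\tau$. For $\ep^{1/2}\le\eta\le1$,}
\begin{equation}\label{flux}
\big|[\omega(\Lambda-D)]\big|\lesssim\eta\,[|\omega|D]+\eta^{-1}\big[|\omega|a^2(\ep^{-2}e+\ep^{-4}D)\big]+\Delta .
\end{equation}
\emph{In particular,}
\begin{equation}\label{crude}
\big|[\omega\Lambda]\big|\lesssim\big[|\omega|(D+\ep^{-2}a^2e)\big]+\Delta .
\end{equation}

\noindent\emph{Proof.} In the original frame,
\[
e_\pm=e\mp j=\tfrac12(r_y\pm r_x)^2+\frac{(\rho(\theta_y\pm\theta_x)\mp cn)^2+n^2(\rho-c^2)}{2\rho}.
\]
This is the energy flux through a line $x\mp y=\mathrm{const}$. By the divergence theorem, its integral along the part of such a line inside the strip is $O(\ep^5)$.

For the rest of this proof, derivatives refer to the Lorentz frame, and we drop the tildes on $x$ and $y$. The change of frame multiplies $\partial_\pm=\partial_y\pm\partial_x$ by factors close to 1. Hence $|\partial_\pm a|\lesssim\sqrt{e_\pm}$ and $|h\pm q|\lesssim\sqrt{e_\pm}+|a|$. Define
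\[
G=|a_x|+|q|+|h|,\qquad \mathcal N=\sqrt{e_+}\,|h-q|+\sqrt{e_-}\,|h+q|,\qquad \Gamma=\mathcal N+|a|(G+\sqrt e).
\]
We have $\ep^2G^2\lesssim D$ and $|a|\lesssim G+\sqrt e$, so that $a^2\lesssim\Gamma$. The null forms $a_y\theta_y-a_x\theta_x$ and $a_x\theta_y-a_y\theta_x$ equal $\frac12(\partial_+a\,\partial_-\theta\pm\partial_-a\,\partial_+\theta)$, and are therefore $O(\Gamma)$. Likewise, $h^2-q^2=O(\mathcal N+|a|G)$. With $f=\tilde cq+dh$, Eqs.~(\ref{polar}) and the definitions of $q$ and $h$ give
\begin{gather}
q_y-h_x=-2d\,a_x/r^3,\qquad h_y-q_x=-2\tilde c\,a_x+O(\Gamma),\label{qh}\\
\Box a+4\mu a=2f+\beta a^2+O(\mathcal N+|a|G+|a|^3),\label{osc}
\end{gather}
where $\beta$ is a bounded constant. We also have the exact relations
\begin{equation}\label{exact}
(\rho h)_y-(\rho q)_x=-\tilde cn_x,\qquad (\rho q)_y-(\rho h)_x=n_y\theta_x-n_x\theta_y-dn_x .
\end{equation}

Let $\simeq$ denote equality up to three kinds of terms: divergences of vector fields of size $O(e/\ep)$, errors $O(G\Gamma+\Gamma^2)$, and bounded constant multiples of $a^3$. Multiplying (\ref{osc}) by $a$ gives
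\[
a_y^2\simeq a_x^2+4\mu a^2-2af .
\]
Next, apply the identity
\[
(Aa_y+Ba_x)_y-(Aa_x+Ba_y)_x=A\Box a+a_y(A_y-B_x)+a_x(B_y-A_x)
\]
with $(A,B)=(q,h)$ and with $(A,B)=(\rho h,\rho q)$. By (\ref{qh}) and (\ref{exact}),
\[
q\Box a\simeq2\tilde ca_x^2+2da_xa_y,\qquad h\Box a\simeq2da_x^2+2\tilde ca_xa_y .
\]
Together with (\ref{osc}), these imply
\[
2\mu af\simeq f^2-(\tilde c^2+d^2)a_x^2-2\tilde cd\,a_xa_y .
\]
On the other hand, $\tilde S\simeq a_x^2+\frac12(q^2+h^2)-af$ and $\tilde p\simeq-a_xa_y-qh$. The terms in $a_xa_y$ cancel in $\Lambda$. Since $\mu-\tilde c^2=\ep^2$ and $\mu-d^2=1$, we arrive at $\Lambda\simeq D$.

We now estimate the three kinds of terms. The divergences contribute $O(\ep^4/\tau)=O(\Delta)$ after integration by parts.

For the errors we use a one-dimensional null form estimate (cf.\ \cite{klain93}). On each line in the direction $\partial_\pm$, bound $|\omega|\psi(h\mp q)^2$ by the integral of the modulus of its derivative, and multiply by the integral of $e_\pm$. By (\ref{qh}), $\partial_\pm(h\mp q)=O(G+\Gamma)$. Integrating across the lines gives
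\[
[|\omega|\mathcal N^2]\lesssim\ep^5\big([|\omega|G(G+\Gamma)]+\Delta/\ep\big).
\]
For small $\ep$, the term in $\Gamma$ can be absorbed, and so
\[
[|\omega|\Gamma^2]\lesssim\ep^3[|\omega|D]+\big[|\omega|a^2(e+\ep^{-2}D)\big]+\ep^4\Delta .
\]
Since $G\Gamma+\Gamma^2\lesssim\eta D+\Gamma^2/(\eta\ep^2)$ and $\ep\le\eta^2$, the errors obey the bound in (\ref{flux}).

The term $a^3$ changes sign over half a period, which we use in place of a normal form \cite{shatah85}. Let $\langle a\rangle$ be $a$ averaged twice over centred unit intervals in $x$. Both $a-\langle a\rangle$ and $\langle a\rangle_{xx}$ are bounded by $C\int_{-1}^1|a_x(x+x',y)|\,dx'$. Also, $\Box a+4\mu a=O(G+G^2+a^2)$. We apply Duhamel's formula to $\langle a\rangle_{yy}+4\mu\langle a\rangle$ over the time $T=\pi/(2\sqrt\mu)$, and note that $\iint G^2\lesssim\ep^3$ on rectangles of bounded size. Writing $a_T=a(x,y+T)$, the Cauchy-Schwarz inequality then gives
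\[
(a+a_T)^2\lesssim(G^2+a^4)*\mathfrak m ,
\]
where $\mathfrak m$ is a positive measure of bounded mass and support. Furthermore,
\[
|a^3+a_T^3|\lesssim\eta\ep^2(a+a_T)^2+\frac{a^4+a_T^4}{\eta\ep^2},\qquad a^4\lesssim a^2(e+\ep^{-2}D).
\]
The densities $|a|^3$, $\ep^2G^2$ and $\ep^{-2}a^4$ are all $O(e)$. A translation by $O(1)$ therefore changes their weighted averages by $O(\ep^5/\tau)=O(\ep\Delta)$. Hence $2[\omega a^3]=[\omega(a^3+a_T^3)]+O(\ep\Delta)$ also obeys the bound in (\ref{flux}). Finally, (\ref{crude}) follows by taking $\eta=1$ and using $|a|\lesssim\ep^2$. \hfill$\blacksquare$

\medskip
\noindent\emph{Proof of Lemma 1.} Let $\phi(\xi)=(2/\pi)(1+\xi^2)^{-2}$ and $H(\xi)=\int_{-\infty}^\xi\phi$, both evaluated at $\xi=(x-\bar x)/L$. With $K=\ep^{7/2}$, define
\begin{equation}\label{Z}
Z(\bar x,\bar y)=\Big[H\Big(p-\frac{\ep s}{2}e\Big)\Big]+\frac{[He]^2}{2K}-B\ep^4(|\zeta|-1)_+^2,\qquad \zeta=\frac{\ep\bar x-s\bar Y}{g\bar Y}.
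\end{equation}
The first two terms are $O(\ep^4)$. We fix the constant $B$ so large that the maximum of $Z$ over $\bar x$ is attained only where $|\zeta|\le2$.

Consider any such maximum point, and set $\sigma=\ep s/2-[He]/K=\ep s/2+O(\ep^{3/2})$. There $\partial_{\bar x}Z=0$, so $\partial_{\bar y}Z=(\partial_{\bar y}+v\partial_{\bar x})Z$. The last term of (\ref{Z}) contributes a nonnegative amount to this derivative, because
\[
(\partial_{\bar y}+v\partial_{\bar x})\zeta=\ep^2\big(O(\ep^{1/2})-\zeta\big)/\bar Y .
\]
The conservation laws and (\ref{boost}) now give
\[
L\,\partial_{\bar y}Z\ge(1-\sigma v)[\phi\Lambda]-\frac{dL}{d\bar y}\,[\xi\phi(p-\sigma e)]-C\Delta .
\]
The last error comes from $d\tau/d\bar y=\frac12\ep\bar Y^{-1/2}$ and $|S-\sigma j|\lesssim e/\ep$.

For the first term we use (\ref{flux}) with $\eta=\delta$. Inside the wedge $|a|\lesssim\delta\ep^2$, so $\delta^{-1}\ep^{-4}a^2D\lesssim\delta D$. Outside it, $|\xi|\gtrsim\bar Y^{1/4}$ and $\phi\lesssim\bar Y^{-1}$, so this term contributes $O(\Delta/\delta)$.

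For the second term we use $dL/d\bar y=\frac34\ep\bar Y^{-1/4}$ and the first identity in (\ref{boost}). By (\ref{pt}),
\[
\ep\bar Y^{-1/4}|\xi\tilde p|\lesssim\delta D+\delta^{-1}\bar Y^{-1/2}\xi^2e ,
\]
and $\xi^2\phi$ is bounded. The part containing $\sigma\Lambda$ carries a factor $\ep^2$. It is estimated by (\ref{crude}) with $\omega=\xi\phi$, together with $\bar Y^{-1/4}|\xi|\phi\lesssim\phi+\bar Y^{-1/2}$. For small $\delta$ and $\ep$, we conclude that
\begin{equation}\label{dZ}
L\,\partial_{\bar y}Z\ge\tfrac12[\phi D]-C\delta^{-1}\big(\ep^{-2}[\phi a^2e]+\Delta\big).
\end{equation}

We next show that maximality controls the quartic term. For $\nu=0,1,2,\dots$, put
\[
\omega_\nu^+=H(\xi)-H(\xi-2^\nu),\qquad \omega_\nu^-=H(\xi+2^\nu)-H(\xi),\qquad \omega_\nu=\omega_\nu^++\omega_\nu^- ,
\]
and let $m_\nu=[\omega_\nu e]\lesssim\ep^5$ and $D_\nu=[\omega_\nu D]$. We have $\omega_\nu\gtrsim1$ for $|\xi|\le2^\nu$, and $\omega_\nu\lesssim2^\nu\phi$ for $|\xi|\ge2^{\nu+1}$. Consequently,
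\begin{equation}\label{dyad}
\sum_\nu16^{-\nu}\omega_\nu\lesssim\phi\lesssim\sum_\nu16^{-\nu}\omega_\nu^2 .
\end{equation}

Since $|\partial_x\omega_\nu|\lesssim\omega_\nu/L$, $|j|\le e$ and $\tau\le L$, the integral $\int\omega_\nu e\,dx$ is comparable to $m_\nu$ throughout the strip. By the divergence theorem and $e-\sigma j\ge e/2$, the integral of $\omega_\nu e$ along the part of any line $\tilde y=\mathrm{const}$ inside the strip is also $O(m_\nu)$. That of $e$ is $O(\ep^5)$. On each such line, bound $\psi\omega_\nu a^2$ by the integral of the modulus of its $\tilde x$ derivative, and then integrate across the lines. Using $|a\,a_{\tilde x}|\lesssim\sqrt{eD}/\ep$, we find
\begin{equation}\label{gn}
[\omega_\nu a^2e]\lesssim\ep^4\big(\sqrt{m_\nu D_\nu}+\Delta\big),\qquad
[\omega_\nu^2a^2e]\lesssim\ep^{-1}m_\nu\big(\sqrt{m_\nu D_\nu}+\Delta\big).
\end{equation}

At the maximum point, $Z(\bar x+2^\nu L,\bar y)+Z(\bar x-2^\nu L,\bar y)\le2Z(\bar x,\bar y)$. Expanding the square in (\ref{Z}), this yields
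\[
\frac{[\omega_\nu^+e]^2+[\omega_\nu^-e]^2}{2K}\le\big[(\omega_\nu^+-\omega_\nu^-)(p-\sigma e)\big]+C\,4^\nu\Delta/\ep .
\]
We estimate the right side by (\ref{boost}), (\ref{pt}), (\ref{crude}) and the first bound in (\ref{gn}). The result is
\[
m_\nu^2\lesssim\ep^{7/2}\sqrt{m_\nu D_\nu}+\ep^{5/2}(D_\nu+4^\nu\Delta).
\]
Multiplying by $m_\nu\lesssim\ep^5$ and applying Young's inequality gives $m_\nu^3\lesssim\ep^7(D_\nu+4^\nu\Delta)$. The second bound in (\ref{gn}) then becomes
\[
\ep^{-2}[\omega_\nu^2a^2e]\lesssim\ep^{1/2}(D_\nu+4^\nu\Delta).
\]
Summing by means of (\ref{dyad}), we obtain $\ep^{-2}[\phi a^2e]\lesssim\ep^{1/2}([\phi D]+\Delta)$.

For small $\ep$, (\ref{dZ}) therefore shows that at every maximum point
\[
\partial_{\bar y}Z\ge-C\delta^{-1}\Delta/L=-C\delta^{-1}\ep^6\bar Y^{-5/4}.
\]
Since $Z$ is $C^1$, the function $\max_{\bar x}Z$ is locally Lipschitz, and its derivative obeys the same bound almost everywhere. Its total decrease is thus at most $C\delta^{-1}\ep^4Y_0^{-1/4}$, however large $Y_1$ is.

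At $\bar Y=Y_0$ and $\zeta=0$, the convergence in the crossing region gives $Z=\ep^4(\sum_{l>k}P_l+o(1))$. The terms of $Z$ containing $e$ are $O(\ep^6)$, and the last term is nonpositive. So at every later maximum point,
\[
[Hp]\ge\ep^4\Big(\sum_{l>k}P_l-o(1)\Big).
\]
The same bound holds for $\int Hp\,dx$ on the line $y=\bar y$, which differs from $[Hp]$ by $O(\ep^4\tau/L)=O(\ep^4\bar Y^{-1/4})$.

Finally, $\ep^{-4}\int Hp\,dx$ is the mean of the bounded function $\Pi(X)=\int_X^\infty\hat p\,dX'$ under the probability measure $\phi\,d\xi$. Let $\chi$ be the indicator of the exterior of the wedge. Both $N^2$ and $\chi$ have mean $O(\bar Y^{-3/4})$. Choose $C_k$ where $\Pi-\bar Y^{1/2}(N^2+\chi)$ is at least its mean. Then $\chi(C_k)=0$, $N(C_k)^2\lesssim\bar Y^{-1/2}$, and $\Pi(C_k)\ge\sum_{l>k}P_l-o(1)$. This proves Lemma 1, and with it the theorem. \hfill$\blacksquare$

\medskip
A few words on stability and scope are in order. The proof uses only that the data at $y=0$ are smooth, with derivatives in $L^2$, and that $\bm w\to\bm w^0$ there. Each pattern therefore gives an infinite-dimensional family of exact waves. This robustness concerns the transverse coordinate, and does not imply stability in $z$. The background remains modulationally unstable, so noise can still cause the break-up reported in \cite{baroX}. What the theorem shows is that suitably corrected inputs never break up. The corrections may contain weak radiation, which is bounded by (\ref{arms}) but is not claimed to vanish. We have not computed $\ep_0$, and the Toda-type patterns of \cite{baroX}, which change shape with $z$, are outside our result.

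In summary, we have proved that the cubic hyperbolic NLSE, with no external potential, supports exact dark X waves. They are invariant at all propagation distances, approach the O-type KP-II solitons at small amplitude, and retain their four arms out to infinity. The construction also gives exact dark webs with any number of lines. Whether deep or wide-angle dark X waves exist remains an open question.

\end{document}
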